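\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KS}{\mathsf{KS}}
\newcommand{\MLK}{\mathsf{MLK}}
\newcommand{\LK}{\mathsf{LK}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\PHP}{\mathsf{PHP}}
\newcommand{\Tot}{\mathit{Tot}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\Dbl}{\mathit{Dbl}}
\newcommand{\dn}[1]{\mathsf{#1}{\downarrow}}
\newcommand{\up}[1]{\mathsf{#1}{\uparrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\pp}{\mathsf{p}}
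\newcommand{\hh}{\mathsf{h}}

\title{On switch, medial and the pigeonhole principle:\\
lower bounds for deep inference and monotone proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deep inference proof alternates between switch, on the one hand, and medial and the contraction rules, on the other. One such round suffices for completeness. We show that cut-free proofs of the relational pigeonhole principle with $r$ rounds have size $2^{n^{\Omega(1/r)}}$, even with cocontraction and with formulae of unbounded depth. The same bound holds for tree-like monotone sequent proofs with $r$ cuts. Both bounds are tight up to the constant in the top exponent, and $\Theta(\log n/\log\log n)$ rounds, or cuts, are necessary and sufficient for quasipolynomial size. In contrast, the functional principle has polynomial-size proofs with three rounds, or one cut. The lower bound holds for any number of pigeons, and for the statement that any given graph is not $n$-colourable. We also prove the conjecture of Das and Stra{\ss}burger on the canonicity of switch: a nontrivial linear inference never increases the number of conjunctions, and it preserves this number exactly when it is derivable by switch.
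\end{abstract}

\section{Introduction}\label{sec:intro}

The logical content of deep inference systems for Boolean logic lies in two linear rewrite rules, \emph{switch} and \emph{medial} \cite{BT01}:
\[
\mathsf s:\ A\wedge(B\vee C)\to(A\wedge B)\vee C
\qquad
\mathsf m:\ (A\wedge B)\vee(C\wedge D)\to(A\vee C)\wedge(B\vee D)
\]
They have different origins. Switch belongs to multiplicative linear logic. Medial, like contraction and weakening, is valid in every lattice. Completeness needs very little interaction between the two: every tautology has a proof in which all identities and switches come first and all lattice steps afterwards. We call this a proof with one \emph{round}. It is the shape of Hughes' combinatorial proofs \cite{Hug06}.

Das and Stra{\ss}burger showed that linear rules alone cannot form a feasible complete system unless $\mathbf{coNP}=\mathbf{NP}$, and applied this to the normalisation of deep inference proofs \cite{DS16}. Their work leads back to the quantitative problem of what switch and medial can do \emph{efficiently} once contraction is present. The standard test is the pigeonhole principle. For $m>n$ and variables $p_{ij}$, with $i\le m$ and $j\le n$, put
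\[
\Tot=\bigwedge_i\bigvee_j p_{ij}
\qquad
\Col=\bigvee_j\bigvee_{i<i'}(p_{ij}\wedge p_{i'j})
\qquad
\Dbl=\bigvee_i\bigvee_{j<j'}(p_{ij}\wedge p_{ij'}).
\]
The \emph{relational} principle $\PHP^m_n$ says that $\Tot$ implies $\Col$. The \emph{functional} principle says that $\Tot$ implies $\Col\vee\Dbl$. Bruscoli and Guglielmi asked the following about the cut-free system $\KS$ \cite{BG09}.

\begin{question}\label{q:php}
Does the relational pigeonhole principle have polynomial-size $\KS$-proofs?
\end{question}

To our knowledge all progress so far has been on upper bounds. The principle has polynomial-size Frege proofs \cite{Bus87}. In the monotone sequent calculus $\MLK$ it has tree-like proofs of quasipolynomial size \cite{AGG01,AGP02} and dag-like proofs of polynomial size \cite{BKKK20}. Je\v{r}\'abek related tree-like $\MLK$ to $\KS^+$, the extension of $\KS$ by cocontraction and coweakening \cite{Jer09}. Das found $\KS$-proofs of polynomial size for the functional principle \cite{Das15} and of quasipolynomial size for the relational one \cite{Das14}.

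Our main result is a lower bound in terms of the number of rounds.

\begin{theorem}\label{thm:intro}
Let $m>n$ and $r\ge1$.
\begin{enumerate}
\item Every $\KS^+$-proof of $\PHP^m_n$ with $r$ rounds has size at least $2^{\,n^{1/(4r)}/2-r-1}$.
\item Every tree-like $\MLK$-proof of $\Tot\vdash\Col$ with fewer than $r$ cuts has size at least $2^{\,n^{1/(4r)}/2-r}$.
\end{enumerate}
\end{theorem}

We also give matching upper bounds. We do not settle Question~\ref{q:php}, in which the number of rounds is unrestricted. The theorem answers it negatively for all proofs with $o(\log n/\log\log n)$ rounds, and beyond that range no bound larger than quasipolynomial holds for $\KS^+$.

The bound resembles the one for bounded-depth Frege systems \cite{PBI93,KPW95}, but it has a different cause. That bound restricts the formulae, and it applies to the functional principle as well. Here formulae are unrestricted and may count exactly. A single monotone cut is enough to carry the whole Frege proof of the functional principle (Proposition~\ref{prop:fphp}). Any argument must therefore exploit the possibility that a pigeon occupies several holes. Our systems also have full contraction, unlike the linear and affine calculi for which lower bounds were obtained in \cite{ATJ26}.

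The proof has three steps.
\begin{enumerate}
\item[(A)] A proof with $r$ rounds is turned into $r$ cut-free sequent proofs, joined by lattice inequalities.
\item[(B)] We construct $r+1$ nondistributive lattices, in which the negation of the principle takes the top value.
\item[(C)] We show that a small cut-free proof carries truth in one of these lattices to truth in the next.
\end{enumerate}
The use of a nondistributive lattice is in the spirit of Razborov's method of approximations \cite{Raz85}, and ours come from Birkhoff's polarities \cite{Bir67}. Step (C) charges commitments to moves into smaller subproofs, as in lower bounds for tree-like resolution \cite{PI00,BW01}.

We then turn to the inferences that need no medial at all. Das and Stra{\ss}burger conjectured that a nontrivial linear inference is derivable by switch if it preserves the $\vee$-edges of the relation web and does not decrease the number of conjunctions \cite[Section~7]{DS16}. A companion conjecture of theirs was refuted by Das and Rice \cite{DR23}. We prove this one, without the hypothesis on edges (Theorem~\ref{thm:switch}).

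Sections~\ref{sec:rew} and~\ref{sec:seq} contain preliminaries and step (A). Sections~\ref{sec:lat} and~\ref{sec:lower} contain steps (B) and (C). Section~\ref{sec:upper} gives the upper bounds. Section~\ref{sec:switch}, which can be read independently, treats the canonicity of switch, and Section~\ref{sec:final} concludes.

\section{Preliminaries on deep inference}\label{sec:rew}

\emph{Terms} are built from $\top$, $\bot$ and \emph{literals} $x,\bar x$ by the binary connectives $\wedge$ and $\vee$. We write $\bar A$ for the De Morgan dual of $A$, and $|A|$ for its number of leaves. Logarithms are to base $2$.

Besides $\mathsf s$ and $\mathsf m$ we use the following rules:
\[
\begin{array}{lll}
\dn i:\ \top\to x\vee\bar x\qquad & \dn w:\ A\to A\vee B\qquad & \dn c:\ A\vee A\to A\\[2pt]
\up i:\ x\wedge\bar x\to\bot & \up w:\ A\wedge B\to A & \up c:\ A\to A\wedge A
\end{array}
\]
Rules apply in any context. We work modulo associativity and commutativity ($AC$) and the equations $A\vee\bot=A=A\wedge\top$, $\top\vee\top=\top$ and $\bot\wedge\bot=\bot$. The system $\KS$ is $\{\mathsf s,\mathsf m,\dn i,\dn w,\dn c\}$, and $\KS^+$ adds $\up w$ and $\up c$. Neither contains the cut $\up i$. The usual systems with atomic structural rules are subsystems of these.

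A \emph{proof} of $A$ is a derivation from $\top$ to $A$. Its \emph{size} is the sum of the sizes of its terms. As a term, $\PHP^m_n$ is $\overline{\Tot}\vee\Col$.

\begin{definition}[Rounds]
A derivation is \emph{multiplicative} if it does not use $\mathsf m$, $\dn c$ or $\up c$. It is \emph{additive} if it does not use $\mathsf s$. A derivation has \emph{$r$ rounds} if it is a concatenation of additive derivations and at most $r$ multiplicative ones.
\end{definition}

A single round may contain any number of switches, applied at any depth.

\begin{definition}[Lattice order]
Let $\preceq$ be the least preorder on terms in which $\wedge$ is a meet, $\vee$ is a join, $\top$ is greatest, $\bot$ is least, and $x\wedge\bar x\preceq\bot$ for all $x$.
\end{definition}

We assume neither distributivity nor $\top\preceq x\vee\bar x$. Both connectives are monotone for $\preceq$, and all our equations are $\preceq$-equivalences. Every step $A\to B$ by a rule other than $\mathsf s$ and $\dn i$ satisfies $A\preceq B$.

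\section{Preliminaries on sequents}\label{sec:seq}

We prove the lower bound for one calculus that covers both parts of Theorem~\ref{thm:intro}. A \emph{sequent} $\Gamma\vdash\Delta$ is a pair of finite sets of terms.

\begin{definition}[The calculus $\M$]
A sequent $\Gamma\vdash\Delta$ is an \emph{axiom} if $\bot\in\Gamma$, or $\top\in\Delta$, or $\Gamma\cap\Delta$ contains a literal, or $x,\bar x\in\Gamma$ for some $x$. The rules are:
\[
\frac{\Gamma,A,B\vdash\Delta}{\Gamma,A\wedge B\vdash\Delta}\ \wedge_L
\qquad
\frac{\Gamma\vdash\Delta,A,B}{\Gamma\vdash\Delta,A\vee B}\ \vee_R
\qquad
\frac{\Gamma,A\vdash\Delta\quad\Gamma,B\vdash\Delta}{\Gamma,A\vee B\vdash\Delta}\ \vee_L
\]
\[
\frac{\Gamma\vdash\Delta,A\quad\Gamma\vdash\Delta,B}{\Gamma\vdash\Delta,A\wedge B}\ \wedge_R
\qquad
\frac{\Gamma\vdash\Delta,C\quad\Gamma,C'\vdash\Delta}{\Gamma\vdash\Delta}\ \text{cut, where }C\preceq C'
\]
Proofs are trees. The \emph{length} of a proof is $1$ for an axiom, the sum of the lengths of the two subproofs for a cut, and the maximum of the lengths of the subproofs otherwise.
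\end{definition}

Contraction and weakening are implicit. A tree-like $\MLK$-proof is an $\M$-proof without negative literals in which $C=C'$ at every cut. A proof with fewer than $r$ cuts has length at most $r$. A proof with at most $d$ cuts on each branch has length at most $2^d$.

\begin{lemma}\label{lem:toseq}
Let $r\ge1$, and suppose that $\bar F$ has a $\KS^+$-proof of size $S$ with $r$ rounds. Then there are terms $X,Y$ with $F\preceq X$ and $Y\preceq\bot$ such that $X\vdash Y$ has an $\M$-proof of length at most $r$ with at most $2S$ axioms.
\end{lemma}

\begin{proof}
Reverse the proof and dualise every term. Since $\mathsf s$ and $\mathsf m$ are self-dual, this gives a derivation from $F$ to $\bot$ with $r$ rounds, which may use $\up i$ but does not use $\dn i$. Let its multiplicative parts lead from $X_t$ to $Y_t$, for $t=1,\dots,k$, where $k\le r$. We may assume $k\geq1$ by inserting an empty one. Then $F\preceq X_1$, $Y_t\preceq X_{t+1}$ and $Y_k\preceq\bot$. It suffices to find cut-free proofs of $X_t\vdash Y_t$ with at most $|X_t|+|Y_t|$ axioms, and to join them by $k-1$ cuts.

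Consider the affine version of the cut-free calculus. Sequents are now multisets, the axioms are as before, principal terms are consumed, and the side terms of $\vee_L$ and $\wedge_R$ are divided between the premisses. Ordinary cut is admissible by the usual induction. The axioms containing $x,\bar x$ cause no difficulty, since a principal cut between two axioms yields an axiom. The rules $\mathsf s,\dn w,\up w,\up i$ and both directions of every equation are provable, and provability is closed under contexts. Hence $X_t\vdash Y_t$ has a cut-free affine proof.

In that proof the leaves of $X_t$ and $Y_t$ are divided among the axioms, and each axiom receives at least one. So there are at most $|X_t|+|Y_t|$ axioms. Adding side terms turns it into an $\M$-proof.
\end{proof}

For upper bounds we need a translation in the other direction. A \emph{chain with $k$ links} consists of negation-free terms $X_0,\dots,X_k$ and cut-free $\MLK$-proofs of the sequents $X_{t-1}\vdash X_t$. The following is the familiar decomposition of cut-free proofs, cf.~\cite{Hug06}.

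\begin{lemma}\label{lem:chain}
A chain with $k$ links yields a tree-like $\MLK$-proof of $X_0\vdash X_k$ with $k-1$ cuts, and a $\KS^+$-proof of $\bar X_0\vee X_k$ with $k+1$ rounds. Both have size polynomial in that of the chain.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, take a cut-free proof of $\Gamma\vdash\Delta$. By induction we find derivations $A\to^*A^\sharp$ in $\{\up w,\up c\}$ for $A\in\Gamma$, derivations $B^\flat\to^*B$ in $\{\dn w,\dn c\}$ for $B\in\Delta$, and a derivation by switch from $\bigwedge A^\sharp$ to $\bigvee B^\flat$. At an axiom, replace the unused terms by $\top$ on the left and by $\bot$ on the right. At $\vee_L$ and $\wedge_R$, combine the two derivations by two further switches. Whenever a term has two versions, take their conjunction on the left and their disjunction on the right.

Thus each link becomes a polynomial-size derivation with one round. One more round derives $\bar X_0\vee X_0$ from $\top$ by $\dn i$ and $\mathsf s$.
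\end{proof}

\section{Claims, bans and a sequence of lattices}\label{sec:lat}

The lower bound uses only one property of the pigeonhole principle: an option of one pigeon conflicts with at most one option of another.

Let $G$ be a finite graph whose vertices are variables, together with a family of vertex sets called \emph{parts}. By adding isolated vertices we assume that every variable under discussion is a vertex. Write $\partial Z$ for the set of vertices adjacent to some vertex of $Z$.

\begin{definition}
$G$ is \emph{$n$-sparse} if every part has at least $n$ vertices and, for every vertex $z$, the set $\{z\}\cup\partial\{z\}$ has at most one vertex in each part. We put
\[
F_G=\bigwedge_{\text{parts }V}\ \bigvee_{x\in V}x\ \wedge\bigwedge_{\text{edges }xy}(\bar x\vee\bar y)
\qquad\text{and}\qquad
C_G=\bigvee_{\text{edges }xy}(x\wedge y).
\]
\end{definition}

\begin{example}\label{ex:php}
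Let $H$ be a graph. Take a variable $p_{ij}$ for each vertex $i$ of $H$ and each $j\le n$. Let the parts be $\{p_{i1},\dots,p_{in}\}$, and join $p_{ij}$ to $p_{i'j}$ whenever $ii'$ is an edge of $H$. The result $G$ is $n$-sparse, and $\overline{F_G}$ says that $H$ is not $n$-colourable. If $H$ is the complete graph on $m$ vertices, then $\overline{F_G}=\PHP^m_n$, $F_G\preceq\Tot$ and $C_G=\Col$.
\end{example}

For a set $E$ of vertices, let $\spn E$ be the least size of a set $Z$ with $E\subseteq Z\cup\partial Z$. Span is monotone and subadditive, and $\spn\partial Z\le|Z|$. In an $n$-sparse graph every part has span at least $n$.

For a set $S$ of literals put $S^+=\{x:x\in S\}$ and $S^-=\{x:\bar x\in S\}$, where $x$ ranges over the vertices. Fix integers $r,K\ge1$ and let $L=2K$.

\begin{definition}[Claims and bans]
Let $0\le t\le r$, and let $S$ be a set of literals.
\begin{itemize}
\item $S$ is a \emph{$t$-claim} if $S^+$ is independent in $G$, $S^+\cap S^-=\emptyset$,
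\[|S^+|\le L^{t}\qquad\text{and}\qquad\spn S^-\le L^{2r+t}.\]
\item $S$ is a \emph{$t$-ban} if $S^-$ is independent in $G$,
\[|S^-|\le L^{2r-t}\qquad\text{and}\qquad\spn S^+\le L^{4r-t}.\]
\end{itemize}
\end{definition}

A claim lists literals declared true, and a ban lists literals declared false. A ban may contain both $x$ and $\bar x$. As the level $t$ increases, claims may be larger and bans must be smaller. Every set of at most one literal is both a claim and a ban at every level.

Fix $t$. For a family $\mathcal S$ of $t$-claims, let $\mathcal S^\perp$ be the family of $t$-bans that intersect every member of $\mathcal S$. Define $\mathcal T^\perp$ symmetrically for a family $\mathcal T$ of $t$-bans. As for any polarity, the families of claims of the form $\mathcal T^\perp$ form a lattice. Its meet is intersection, and the join of $\mathcal S_1$ and $\mathcal S_2$ is $(\mathcal S_1^\perp\cap\mathcal S_2^\perp)^\perp$. Its top is the family of all $t$-claims, and its bottom is $\{\emptyset\}^\perp=\emptyset$.

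Interpret terms in this lattice by setting $\sem{\ell}_t=\{\{\ell\}\}^\perp$ for each literal $\ell$. A $t$-claim \emph{$t$-forces} $A$ if it lies in $\sem A_t$. A $t$-ban \emph{$t$-blocks} $A$ if it lies in $\sem A_t^\perp$.

\begin{proposition}\label{prop:basic}
At each level the following hold.
\begin{enumerate}
\item A claim forces $A$ if and only if it meets every ban that blocks $A$. A ban blocks $A$ if and only if it meets every claim that forces $A$. In particular, both properties pass to supersets of the same level.
\item A claim forces $A\wedge B$ if and only if it forces $A$ and $B$. A ban blocks $A\vee B$ if and only if it blocks $A$ and $B$.
\item A claim forces, or a ban blocks, a literal if and only if it contains it. Every claim forces $\top$, and every ban blocks $\bot$.
\item If $A\preceq B$, then every claim that forces $A$ forces $B$, and every ban that blocks $B$ blocks $A$.
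\end{enumerate}
\end{proposition}

\begin{proof}
The first three items follow from the definitions and the identity $\mathcal T^{\perp\perp\perp}=\mathcal T^\perp$. For the fourth, the interpretation takes values in a lattice, and $\sem{x\wedge\bar x}_t=\emptyset$ because no claim contains both $x$ and $\bar x$.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $G$ be $n$-sparse with $n>L^{4r}$. At every level, no ban blocks $F_G$ and no claim forces $C_G$.
\end{lemma}

\begin{proof}
A ban $S$ that blocks $\bigvee_{x\in V}x$ has $V\subseteq S^+$, which is impossible since $\spn V\ge n$. A ban that blocks $\bar x\vee\bar y$ has $x,y\in S^-$, which is impossible for an edge $xy$. So each conjunct of $F_G$ is forced by the empty claim. Hence so is $F_G$, and no ban meets the empty claim.

No claim contains both ends of an edge. So each disjunct of $C_G$ takes the bottom value, and so does $C_G$.
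\end{proof}

\begin{remark}
These lattices are far from distributive. The term $\Tot$ takes the top value. If we multiply it out, every disjunct contains a collision, and the result takes the bottom value.
\end{remark}

\section{A lower bound on size in terms of length}\label{sec:lower}

\begin{theorem}\label{thm:main}
Let $G$ be $n$-sparse, and let $F_G\preceq X$ and $Y\preceq C_G$. If $X\vdash Y$ has an $\M$-proof of length at most $r$ with $N$ axioms, then
\[
n\le(2\log N+2r)^{4r}.
\]
\end{theorem}

We will walk from the root of the proof to an axiom, collecting claims of low level and bans of high level. We first show that these can be accumulated without conflict.

\begin{definition}[States]
A \emph{state} is a pair $(P,Q)$ of disjoint sets of literals such that
\[
P^+\subseteq Q^-\qquad\text{and}\qquad\partial Q^-\subseteq P^-\subseteq Q^+.
\]
There are two ways to \emph{extend} a state.
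\begin{itemize}
\item By a claim $S$ disjoint from $Q$: add $S^+$ to $P^+$ and to $Q^-$, and add $S^-\cup\partial S^+$ to $P^-$ and to $Q^+$.
\item By a ban $S$ disjoint from $P$: add $S^-$ to $Q^-$, add $\partial S^-$ to $P^-$, and add $S^+\cup\partial S^-$ to $Q^+$.
\end{itemize}
\end{definition}

After an extension by a claim $S$ we have $S\subseteq P$. After an extension by a ban $S$ we have $S\subseteq Q$.

\begin{lemma}[Accumulation]\label{lem:acc}
An extension of a state is a state. Moreover, let $0\le p<q\le r$, and let $(P,Q)$ arise from $(\emptyset,\emptyset)$ by at most $K$ extensions, each by a claim of level at most $p$ or by a ban of level at least $q$. Then $P$ is a $t$-claim for every $t>p$, and $Q$ is a $t$-ban for every $t<q$.
\end{lemma}

\begin{proof}
Both operations preserve the inclusions, so we check disjointness.

For a claim $S$, put $E=S^-\cup\partial S^+$. By the definition of a claim, $S^+$ misses $E$. By hypothesis $S^+$ misses $Q^+$, hence also $P^-$ and $\partial Q^-$. So $\partial S^+$ misses $Q^-$, and so does $S^-$ by hypothesis. Thus $E$ misses $Q^-$, hence also $P^+$. It follows that $P^+\cup S^+$ misses $Q^+\cup E$, and that $P^-\cup E$ misses $Q^-\cup S^+$.

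For a ban $S$, put $E=\partial S^-$. By independence, $S^-$ misses $E$. By hypothesis $S^-$ misses $P^-$, hence also $\partial Q^-$. Thus $E$ misses $Q^-$, hence also $P^+$. Finally $S^+$ misses $P^+$ by hypothesis. It follows that $P^+$ misses $Q^+\cup S^+\cup E$, and that $P^-\cup E$ misses $Q^-\cup S^-$.

In any state, $Q^-$ is independent because it misses $P^-\supseteq\partial Q^-$. Therefore $P^+$ is independent and misses $P^-$. It remains to bound the sizes. Since $p+q\le2r$ and $L=2K$,
\begin{align*}
|P^+|&\le K\,L^p&&\le L^{p+1},\\
\spn P^-&\le K\max(L^{2r+p}+L^p,\ L^{2r-q})&&\le L^{2r+p+1},\\
|Q^-|&\le K\max(L^p,\ L^{2r-q})&&\le L^{2r-q+1},\\
\spn Q^+&\le K\max(L^{2r+p}+L^p,\ L^{4r-q}+L^{2r-q})&&\le L^{4r-q+1}.
\end{align*}
So $P$ is a $(p+1)$-claim and $Q$ is a $(q-1)$-ban, which gives the statement.
\end{proof}

Given a state $(P,Q)$, we say that a term $A$ is
\begin{itemize}
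\item \emph{$t$-unblockable} if no $t$-ban $Q'\supseteq Q$ disjoint from $P$ $t$-blocks $A$;
\item \emph{$t$-unforceable} if no $t$-claim $P'\supseteq P$ disjoint from $Q$ $t$-forces $A$.
\end{itemize}
Both properties persist when $P$ and $Q$ grow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=\lfloor\log N\rfloor+r$ and $L=2K$, and suppose that $n>L^{4r}$. At the current sequent $\Gamma\vdash\Delta$ of our walk we keep a state $(P,Q)$ and levels $0\le p<q\le r$ such that:
\begin{enumerate}
\item[(a)] the current subproof has length at most $q-p$;
\item[(b)] the state was built from claims of level at most $p$ and bans of level at least $q$;
\item[(c)] each term of $\Gamma$ is $t$-unblockable for some $t\le p$;
\item[(d)] each term of $\Delta$ is $t$-unforceable for some $t\ge q$.
\end{enumerate}
At the root take the empty state, $p=0$ and $q=r$. Conditions (c) and (d) hold by Lemma~\ref{lem:ends} and Proposition~\ref{prop:basic}(4).

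We will extend the state at most once per move, and only at a cut or on entering a subproof with at most half of the current axioms. A branch has at most $r-1$ cuts, so there are at most $K-1$ extensions. By Lemma~\ref{lem:acc}, at every moment $P$ is a claim at all levels above $p$, and $Q$ is a ban at all levels below $q$. Side terms keep their properties, so we need only consider the new terms of each premiss.

\smallskip\noindent\emph{Rules $\wedge_L$ and $\vee_R$.}
If $A\wedge B$ is $t$-unblockable, so are $A$ and $B$. If $A\vee B$ is $t$-unforceable, so are $A$ and $B$. We keep the state.

\smallskip\noindent\emph{Rule $\vee_L$.}
Let $A\vee B$ be $t$-unblockable, with $t\le p$. By symmetry, assume that the subproof for $A$ has at most half of the axioms.

Suppose that some $t$-claim $S$ disjoint from $Q$ $t$-forces $A$. Extend by $S$ and enter the subproof for $A$. Every ban that $t$-blocks $A$ meets $S$, so $A$ is now $t$-unblockable.

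Otherwise $Q$ meets every claim that $t$-forces $A$. As $Q$ is a $t$-ban, it $t$-blocks $A$. Any $t$-ban $Q'\supseteq Q$ that $t$-blocks $B$ therefore $t$-blocks $A\vee B$. So $B$ is $t$-unblockable, and we enter its subproof with the same state.

\smallskip\noindent\emph{Rule $\wedge_R$.}
Let $A\wedge B$ be $t$-unforceable, with $t\ge q$, and assume that the subproof for $A$ has at most half of the axioms.

If some $t$-ban disjoint from $P$ $t$-blocks $A$, extend by it and enter the subproof for $A$, which is now $t$-unforceable. Otherwise the $t$-claim $P$ $t$-forces $A$. Any $t$-claim $P'\supseteq P$ that $t$-forces $B$ then $t$-forces $A\wedge B$. So $B$ is $t$-unforceable, and we enter its subproof with the same state.

\smallskip\noindent\emph{Cut on $C\preceq C'$.}
Let the left and right subproofs have lengths $r_1$ and $r_2$, and put $t=p+r_1$. By (a) we have $q-t\ge r_2$, so $p<t<q$.

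If some $t$-claim disjoint from $Q$ $t$-forces $C$, then it also $t$-forces $C'$. Extend by it, so that $C'$ becomes $t$-unblockable, and enter the right subproof with $p$ replaced by $t$. Otherwise $C$ is $t$-unforceable, and we enter the left subproof with $q$ replaced by $t$. Conditions (a)--(d) hold in both cases.

\smallskip\noindent\emph{Axioms.}
The walk ends at an axiom $\Gamma\vdash\Delta$. Since $Q$ blocks $\bot$ and $P$ forces $\top$, conditions (c) and (d) give $\bot\notin\Gamma$ and $\top\notin\Delta$.

Let $\ell\in\Gamma$ be a literal, $t$-unblockable with $t\le p$. If $\ell\notin P$, extend once more, by the $r$-ban $\{\ell\}$. This makes at most $K$ extensions, so Lemma~\ref{lem:acc} gives a $t$-ban $Q'\supseteq Q\cup\{\ell\}$ disjoint from $P$. This ban blocks $\ell$, which is a contradiction.

Hence every literal of $\Gamma$ lies in $P$. By (d), none of them lies in $\Delta$. As $P$ is a claim, no two of them are complementary. So the sequent is not an axiom after all.
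\end{proof}

\begin{corollary}\label{cor:sparse}
Let $G$ be $n$-sparse and $r\ge1$. Every $\KS^+$-proof of $\overline{F_G}$ with $r$ rounds has size at least $2^{\,n^{1/(4r)}/2-r-1}$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:toseq} with Theorem~\ref{thm:main}, using $\bot\preceq C_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $G$ from Example~\ref{ex:php}, with $H$ complete on $m$ vertices. The first part is Corollary~\ref{cor:sparse}. The second is Theorem~\ref{thm:main} with $X=\Tot$ and $Y=\Col$.
\end{proof}

The case $r=1$ gives an exponential lower bound for cut-free combinatorial proofs. For $\MLK$ the total number of cuts need not be bounded: if each branch has at most $d$ cuts, the bound holds with $r=2^d$.

\section{On the sharpness of the bound}\label{sec:upper}

In this section $m=n+1$ and $n\ge2$. We first show that the lower bound fails completely for the functional principle. The substitution used is that of \cite{AGP02,Jer09}, and we only add a count of the cuts.

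\begin{proposition}\label{prop:fphp}
The functional pigeonhole principle has polynomial-size tree-like $\MLK$-proofs with one cut, and polynomial-size $\KS^+$-proofs with three rounds.
\end{proposition}

\begin{proof}
Let $\LK$ be $\M$ with ordinary cuts and with the further axioms in which $x,\bar x\in\Delta$. It is polynomially equivalent to Frege systems \cite{Kra95}, so it has a polynomial-size proof of $\Tot\vdash\Col$ \cite{Bus87}. We may assume that only the variables $p_{ij}$ occur.

Let $E$ be the conjunction of the terms $C\vee\bar C$, over all cut terms $C$. A cut-free $\LK$-proof of $\Gamma\vdash\Delta,C$ yields one of $\Gamma,\bar C\vdash\Delta$ with the same shape. So each cut can be replaced by $\vee_L$ on $C\vee\bar C$. This gives a polynomial-size cut-free proof of $\Tot,E\vdash\Col$. The sequent $\vdash E$ also has one.

Replace every $\bar p_{ij}$ by $q_{ij}=\bigvee_{j'\ne j}p_{ij'}$, turning $E$ into a negation-free term $E'$. The sequents
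\[
q_{ij}\vdash q_{ij},\qquad \Tot\vdash p_{ij},q_{ij},\qquad p_{ij},q_{ij}\vdash\Dbl
\]
have short cut-free $\MLK$-proofs, which take the place of the affected axioms. We obtain the chain $\Tot$, $\Tot\wedge E'$, $\Col\vee\Dbl$ with two links. Now apply Lemma~\ref{lem:chain}.
\end{proof}

For the relational principle we count the true variables first by pigeons and then by holes, using divide-and-conquer threshold terms as in \cite{AGG01,Das14}. To save rounds, we change the order of counting at all depths simultaneously.

\begin{theorem}\label{thm:upper}
For every $r\ge1$ there is a chain from $\Tot$ to $\Col$ with $2r+1$ links and size $2^{O(r\,n^{2/r}\log n)}$.
\end{theorem}

\begin{proof}
Let $d=\lceil(n+1)^{1/r}\rceil$. Name the pigeons by distinct strings in $\{1,\dots,d\}^r$, and likewise the holes. Put $p_{ij}=\bot$ if $i$ or $j$ is an unused name.

Let $\pi$ and $\eta$ be strings of length at most $r$. Let $w$ be a word with $r-|\pi|$ letters $\pp$ and $r-|\eta|$ letters $\hh$. For $0\le k\le n+1$ we define $T^w_k(\pi,\eta)$. If $w$ is empty, it is $\top$ for $k=0$, it is $p_{\pi\eta}$ for $k=1$, and it is $\bot$ otherwise. In addition,
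\[
T^{\pp w}_k(\pi,\eta)=\bigvee_{k_1+\dots+k_d=k}\ \bigwedge_{c=1}^dT^w_{k_c}(\pi c,\eta),
\qquad
T^{\hh w}_k(\pi,\eta)=\bigvee_{k_1+\dots+k_d=k}\ \bigwedge_{c=1}^dT^w_{k_c}(\pi,\eta c).
\]
Let $w'$ be obtained from $w$ by replacing all occurrences of $\pp\hh$ by $\hh\pp$ at once. Applying this $2r-1$ times turns $\pp^r\hh^r$ into $\hh^r\pp^r$. Our chain consists of $\Tot$, then the terms $T^w_{n+1}(\epsilon,\epsilon)$ for these $2r$ words, and then $\Col$. We describe the cut-free proofs from the root upwards.

\smallskip\noindent\emph{The first link.}
At each letter $\pp$ on the right, choose the disjunct in which $k_c$ is the number of pigeons with prefix $\pi c$, and split the conjunction. The remaining goals have the form $T_0$, which is a conjunction of copies of $\top$, or $T_1^{\hh^r}(i,\epsilon)$ for a pigeon $i$. For the latter, split the clause of $i$ on the left and choose the disjuncts that lead to the resulting $p_{ij}$.

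\smallskip\noindent\emph{The middle links.}
We prove $T^w_k(\pi,\eta)\vdash T^{w'}_k(\pi,\eta)$ by induction on $w$. If $w=\pp\hh v$, then $w'=\hh\pp v'$. Decompose the two outer layers on the left. Each branch determines a $d\times d$ matrix $(k_{ce})$ with sum $k$, and has all the terms $T^v_{k_{ce}}(\pi c,\eta e)$ on its left. On the right, choose the disjuncts given by the same matrix. This leaves $d^2$ instances of the induction hypothesis. If $w$ is nonempty and does not begin with $\pp\hh$, then $w'$ has the same first letter, and we do the same with one layer. In total there are at most $(d^2(n+2)^{d^2})^{2r}$ axioms.

\smallskip\noindent\emph{The last link.}
Decompose the left side, maintaining that $k$ exceeds the number of holes with prefix $\eta$. At each letter $\hh$, every disjunct has a conjunct with this property. We reach $T_k^{\pp^r}(\epsilon,j)$, where either $j$ is a hole and $k\ge2$, or $j$ is unused and $k\ge1$. Following at most two paths of conjuncts with nonzero index, we find either $\bot$ or two distinct variables $p_{ij},p_{i'j}$. In both cases $\Col$ follows. Each branch splits at most $3r$ disjunctions, each with at most $(n+2)^d$ disjuncts.

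\smallskip
All the terms $T^w_k$ have size at most $(d(n+2)^d)^{2r}$. So the chain has size $2^{O(rd^2\log n)}$, and $d\le2(n+1)^{1/r}$.
\end{proof}

\begin{corollary}\label{cor:tight}
The following hold for $\KS^+$-proofs of $\PHP^{n+1}_n$, and equally for tree-like $\MLK$-proofs with cuts in place of rounds.
\begin{enumerate}
\item For fixed $r\ge4$ and large $n$, the least size of a proof with $r$ rounds is $2^{n^{\Theta(1/r)}}$, with absolute implied constants.
\item No fixed number of rounds suffices to simulate, even quasipolynomially, all larger fixed numbers of rounds.
\item For quasipolynomial size, $\Theta(\log n/\log\log n)$ rounds are necessary and sufficient.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item follows from Theorems~\ref{thm:intro} and~\ref{thm:upper} with Lemma~\ref{lem:chain}, and it implies the second. For the third, quasipolynomial size with $r\le\log n$ rounds requires $n^{1/(4r)}\le(\log n)^{O(1)}$. Conversely, take $r=\lceil\log n/\log\log n\rceil$ in Theorem~\ref{thm:upper}.
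\end{proof}

In $\LK$ there is no such hierarchy, since the proof of Proposition~\ref{prop:fphp} reduces any proof to one with a single cut.

\section{On the canonicity of switch}\label{sec:switch}

We now determine which linear inferences are derivable by switch alone. In this section $s$ and $t$ are constant-free, negation-free terms on the same $n$ variables, and each variable occurs once in each. Following \cite{DS16}, $s\to t$ is a \emph{linear inference} if it is a valid implication. It is \emph{nontrivial} if there is no variable $x$ for which $s[\top/x]\to t[\bot/x]$ is valid. Write $\#_\wedge(s)$ for the number of conjunctions in $s$.

\begin{theorem}[Canonicity of switch]\label{thm:switch}
If $s\to t$ is a nontrivial linear inference, then $\#_\wedge(t)\le\#_\wedge(s)$. Equality holds if and only if $s$ rewrites to $t$ by switch, modulo $AC$.
\end{theorem}

The inequality is an analogue of Tarsi's lemma on minimally unsatisfiable sets of clauses \cite{AL86}, and its proof uses the idea of linear autarkies \cite{Kul00}. The case of equality is analogous to the structure theorem for such sets of deficiency one \cite{DDK98}.

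Let $F$ be the tree of the unsatisfiable term $s\wedge\bar t$. Its leaves are the $2n$ literals. With $\delta=\#_\wedge(s)-\#_\wedge(t)$, it has $n+\delta$ nodes labelled $\wedge$ and $n-1-\delta$ nodes labelled $\vee$. A \emph{switching} of $F$ is the graph obtained by deleting the edge to one child of each $\wedge$-node and adding an edge between $x$ and $\bar x$ for each $x$. We use the Danos--Regnier criterion in the following form \cite{DaRe89,Str07}: \emph{$s$ rewrites to $t$ by switch, modulo $AC$, if and only if every switching of $F$ is a tree.}

Give the children $c,c'$ of each $\wedge$-node arbitrary positive weights with $\lambda_c+\lambda_{c'}=1$. We consider two kinds of real functions on the nodes, defined by their behaviour at a node $g$ with children $c,c'$:
\[
\begin{array}{l|l|l}
&\text{at a $\wedge$-node}&\text{at a $\vee$-node}\\\hline
\text{\emph{flow} }f&f(c)=\lambda_cf(g),\ \ f(c')=\lambda_{c'}f(g)&f(g)=f(c)+f(c')\\
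\text{\emph{potential} }h&h(g)=\lambda_ch(c)+\lambda_{c'}h(c')&h(g)=h(c)=h(c')
\end{array}
\]
Both are determined by their values at the leaves, and constant functions are potentials. If $o$ is the root, induction on the tree gives
\begin{equation}\label{eq:pair}
\sum_{\text{leaves }\ell}f(\ell)h(\ell)=f(o)h(o).
\end{equation}
Flows form a space of dimension $n-\delta$, with one parameter for the root and one for each $\vee$-node. Each $\vee$-node imposes one linear condition on the leaf values of a potential, so potentials form a space of dimension at least $n+\delta+1$. By \eqref{eq:pair} and these dimensions, the potentials are exactly the leaf vectors orthogonal to all flows with $f(o)=0$.

We will twice use the following observation, proved by induction from the leaves. If every literal of positive flow is true, then every node of positive flow is true.

\begin{lemma}\label{lem:inj}
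The linear map $f\mapsto(f(x)+f(\bar x))_x$ from flows to $\mathbb R^n$ is injective. Hence $\delta\ge0$.
\end{lemma}

\begin{proof}
Let $f\ne0$ lie in the kernel, say with $f(x)\ne0$. Taking $h=1$ in \eqref{eq:pair} gives $f(o)=0$. By nontriviality there is a valuation of the literals that makes $F$ true, in which $x$ and $\bar x$ are both true and all other pairs are complementary. On each pair of nonzero flow, change the valuation so that exactly the literal of positive flow is true. The result is a Boolean assignment, and all nodes of positive flow are true in it.

We show by induction that a true node of flow zero remains true. A leaf of flow zero is unchanged. Both children of a $\wedge$-node of flow zero have flow zero. A $\vee$-node of flow zero has either two children of flow zero or a child of positive flow. So $F$ remains true, which contradicts its unsatisfiability.
\end{proof}

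Call a potential \emph{balanced at $x$} if $h(x)=h(\bar x)$.

\begin{lemma}\label{lem:pot}
If $\delta=0$, then for each variable $x$ there is a potential $h$ with values in $[0,1]$ such that $h(x)=0$ and $h(\bar x)=1$.
\end{lemma}

\begin{proof}
The map of Lemma~\ref{lem:inj} is now bijective. The flow that it sends to the unit vector at a variable $y$ has $f(o)=1$. By \eqref{eq:pair}, a potential balanced everywhere therefore satisfies $h(y)=h(o)$ for all $y$. So it is constant.

Suppose that a flow satisfies $f(\bar x)\le0$, and $f(y)+f(\bar y)\le0$ for all $y\ne x$. Its literals of positive flow contain no complementary pair, so some assignment makes them all true. As $F$ is unsatisfiable, $f(o)\le0$. By Farkas' lemma, the form $f(o)$ on the space of flows is a nonnegative combination of the forms $f(\bar x)$ and $f(y)+f(\bar y)$.

The coefficients constitute a leaf vector orthogonal to all flows with $f(o)=0$, and hence a potential $h\ge0$. It is balanced at all $y\ne x$, and it has $h(x)=0$ and, by \eqref{eq:pair}, $h(o)=1$. It is not constant, so $h(\bar x)>0$. Rescale it so that $h(\bar x)=1$.

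Symmetrically, there is a potential $h'\ge0$, balanced at all $y\neq x$, with $h'(x)=1$ and $h'(\bar x)=0$. The sum $h+h'$ is balanced everywhere, so it is constantly $1$. Thus $h\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
The inequality is Lemma~\ref{lem:inj}, and switch preserves $\#_\wedge$. It remains to show that every switching is a tree when $\delta=0$. A switching then has $4n-1$ nodes and $4n-2$ edges, so it suffices to exclude cycles.

A cycle must use an edge between some $x$ and $\bar x$. Choose the weights so that each deleted child has weight $1/(4n)$, and take the potential $h$ constructed in Lemma~\ref{lem:pot}, which is balanced at all $y\ne x$. It does not change along the edges from a $\vee$-node to its children, nor between $y$ and $\bar y$ for $y\ne x$. Since $0\le h\le1$, it changes by at most $1/(4n)$ between a $\wedge$-node and its remaining child. The rest of the cycle is a path from $x$ to $\bar x$ with fewer than $4n$ edges. Hence $h(\bar x)-h(x)<1$, a contradiction.
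\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:switch} identifies the multiplicative part of Boolean logic in Boolean terms: among nontrivial linear inferences, it consists of those that lose no conjunction. Theorem~\ref{thm:intro} shows that short cut-free proofs cannot keep this part separate from the lattice rules. One round gives completeness, but each fixed number of rounds costs an exponential. Likewise, no cut elimination procedure of quasipolynomial cost can always output $\KS^+$-proofs with a bounded number of rounds.

Question~\ref{q:php} remains open for proofs with $\Omega(\log n/\log\log n)$ rounds. Our argument uses up one level of lattices for every round, however little that round achieves. A superpolynomial lower bound for all $\KS$-proofs of the principle would need a finer account, in which the loss of level is charged to the number of copies of atoms that a round consumes. Such a bound can be at most quasipolynomial \cite{Das14}.

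\end{document}
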